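# Doob's Theorem with Rates: Can It Be Uniform?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the strong version of Doob's theorem stated by Ritov, Bickel, Gamst and Kleijn (2014), according to which a uniformly $\sqrt n$-consistent estimator makes the posterior uniformly $\sqrt n$-consistent on a set of prior probability 1. The statement is false, even for a normal mean, and so cannot be proved at full strength. We give a counterexample and short proofs of what is true. In identifiable i.i.d. models, the conclusion holds with "all large $n$" replaced by "infinitely many $n$"; the proof is one inclusion of events and Fatou's lemma. It also holds for all large $n$ at the rate $\sqrt{\log\log n/n}$, and this rate cannot be improved.

## 1. Introduction

Doob (1949) showed that, in an identifiable model with i.i.d. observations, the posterior is consistent at almost every parameter value, whatever the prior. His theorem gives no rate. Rates at a specified parameter value usually require tests and lower bounds on prior mass; see Ghosal, Ghosh and van der Vaart (2000) and Kleijn (2021). Theorem 7.1 of Ritov, Bickel, Gamst and Kleijn (2014), hereafter RBGK, asserts that an almost-everywhere rate requires only a good frequentist estimator.

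That assertion asks for three things at once:

I. The posterior attains the rate of the estimator.

II. It does so at all large sample sizes.

III. It does so on one fixed set of prior probability 1.

We show that the three cannot be had together. For identifiable i.i.d. models, we also show that any two of them can, with a small concession on the third.

The positive results start from the fact that, given the data, the true parameter and a draw from the posterior are exchangeable. RBGK use this fact, together with the triangle inequality, in their Lemmas B.1 and B.2. The shortest form of the argument known to us is Theorem 3.4 of Jalal et al. (2021): on average over the prior, a posterior draw matches any estimator up to a factor of two in both error and failure probability. We localize their inequality to subsets of the parameter space, which turns the average into an almost-everywhere bound with a uniform constant. No result of RBGK is used.

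In Section 2, we state the claim precisely. In Section 3, we refute it in the normal location model and locate the gap in the original argument. In Section 4, we keep the rate and relax II or III, by a proof of a few lines. In Section 5, we keep II and III and find the exact order of the loss in rate. We are not aware of earlier statements of the theorems of Sections 3 and 5. Section 6 is a summary, and the two remaining proofs are in the Appendix.

## 2. Uniform Consistency

Throughout, the parameter space $\mathcal B$ and the sample spaces are standard Borel, the law $P_\beta$ of the data $X_n$ depends measurably on $\beta$, and $\pi$ is a prior with posterior $\pi_{X_n}$. An estimator $\tilde\beta_n$ is a measurable function of $X_n$ with values in $\mathcal B$. Errors are measured by a jointly measurable semi-metric $d_n$, for example $d_n(\beta,\beta')=\sqrt n\,|\theta(\beta)-\theta(\beta')|$ for a real functional $\theta$.

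Draw $\beta_0$ from $\pi$, then $X_n$ from $P_{\beta_0}$, and then $\beta_n$ from $\pi_{X_n}$. Write $P$ for the joint law, and $P_\beta$ for the law given $\beta_0=\beta$. Under $P$, the variables $\beta_0$ and $\beta_n$ are i.i.d. given $X_n$. The error probabilities of the estimator and of the posterior are
$$
e_n(\beta,M)=P_\beta\{d_n(\tilde\beta_n,\beta)\ge M\},\qquad
h_n(\beta,M)=P_\beta\{d_n(\beta_n,\beta)\ge M\}.
$$
The hypothesis of RBGK is:

**A1.** For every $\varepsilon>0$ there is an $M_\varepsilon<\infty$ such that $\limsup_n e_n(\beta,M_\varepsilon)\le\varepsilon$ for all $\beta\in\mathcal B$.

Their conclusion is that there is a set $\mathcal B'$ with $\pi(\mathcal B')=1$ such that, for every $\varepsilon>0$, some $M<\infty$ satisfies
$$
h_n(\beta,M)\le\varepsilon\quad\text{for all }\beta\in\mathcal B'\text{ and all large }n. \tag{1}
$$

Their wording leaves open whether "large $n$" may depend on $\beta$. We allow it to, in both A1 and (1). Our positive results therefore use the weaker reading of the hypothesis. Our counterexample satisfies the stronger reading of the hypothesis and violates the weaker reading of the conclusion.

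## 3. The Normal Location Model

Let $X_n=(W_1,\dots,W_n)$, where the $W_i$ are i.i.d. $N(\beta,1)$ and $\beta\in\mathcal B=\mathbb R$. Take $d_n(\beta,\beta')=\sqrt n\,|\beta-\beta'|$.

### 3.1 The Frequentist Analysis

For the sample mean, $e_n(\beta,M)=2\Phi(-M)$ for every $n$ and every $\beta$, where $\Phi$ is the standard normal distribution function. Thus A1 holds, with complete uniformity.

### 3.2 The Bayesian Analysis

Consider first the $N(0,1)$ prior. Under $P_\beta$, the error $\beta_n-\beta$ is normal, with mean $-\beta/(n+1)$ and a variance free of $\beta$. Every set $\mathcal B'$ of prior probability 1 is unbounded, so $\sup_{\beta\in\mathcal B'}h_n(\beta,M)=1$ for all $n$ and $M$. The threshold for $n$ in (1) must therefore be allowed to depend on $\beta$.

Allowing this does not save the statement.

**Theorem 3.1.** *Let $\pi$ be the law of $\sum_{k\ge2}4^{-k}\xi_k$, where the $\xi_k$ are independent Bernoulli variables with success probabilities $1/k$. Then, for $\pi$-almost every $\beta$,*
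$$
\limsup_{n\to\infty}\,h_n\!\left(\beta,\tfrac13\sqrt{\log\log n}\right)=1 .
$$

In particular, for almost every $\beta$ we have $\limsup_n h_n(\beta,M)=1$ for every $M$. So (1) fails even if $M$ too may depend on $\beta$.

The mechanism is simple. Almost every $\beta$ has infinitely many digits equal to 1. The prior odds against a 1 in place $k$ are $k-1$ to one, and these odds still outweigh the data when $4^{-k}$ is of the order of $\sqrt{\log k}$ standard errors. Measures which, like this one, fail to be doubling almost everywhere are familiar in geometric measure theory; see Orponen and Sahlsten (2012).

The example also exposes the gap in the original proof. Lemma B.1 of RBGK yields a lower bound on a $\limsup$, and hence a sequence of bad sample sizes which depends on $\beta$. Lemma B.2 integrates that bound over $\beta$, which requires a common sample size. In our example, almost every $\beta$ has infinitely many bad sample sizes, but those tied to the $k$th digit concern a set of prior probability only $1/k$.

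## 4. The Posterior Attains the Rate of the Estimator Infinitely Often

We return to the general setting. For one part of the next theorem, we need the posterior to be consistent in a sense which involves no rate:

**A2.** For every measurable $A\subseteq\mathcal B$, $P\{\beta_0\in A,\ \beta_n\notin A\}\to0$.

This holds for every prior if the observations are i.i.d. and distinct parameters give distinct laws. In that case, the classical theorem of Doob states that $\mathsf E\{g(\beta_0)\mid X_n\}\to g(\beta_0)$ almost surely for every $\pi$-integrable $g$; see Miller (2018, Theorem 2.2). Taking $g=\mathbf 1_A$, the probability in A2 is $\mathsf E[\mathbf 1_A(\beta_0)\{1-\pi_{X_n}(A)\}]$, which tends to 0.

**Theorem 4.1.** *Suppose that A1 holds.*

(i) *For all $\varepsilon,\delta>0$ there is an $M$ such that $\pi\{\beta:h_n(\beta,M)\le\varepsilon\}\ge1-\delta$ for all large $n$.*

(ii) *There is a set $\mathcal B'$ with $\pi(\mathcal B')=1$ such that, for every $\varepsilon>0$ and $\beta\in\mathcal B'$, some $M$ satisfies $h_n(\beta,M)\le\varepsilon$ for infinitely many $n$.*

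(iii) *If A2 also holds, then $\mathcal B'$ can be chosen so that the $M$ in (ii) depends on neither $\beta$ nor $\pi$.*

**Proof.** If $d_n(\beta_n,\beta_0)\ge2M$, then $\beta_0$ or $\beta_n$ is at distance at least $M$ from $\tilde\beta_n$. Hence, for any measurable $A$, the event $\{\beta_0\in A,\ d_n(\beta_n,\beta_0)\ge2M\}$ is contained in
$$
\{\beta_0\in A,\ d_n(\tilde\beta_n,\beta_0)\ge M\}\ \cup\
\{\beta_n\in A,\ d_n(\tilde\beta_n,\beta_n)\ge M\}\ \cup\
\{\beta_0\in A,\ \beta_n\notin A\}.
$$
The first two events are equally likely, because $(X_n,\beta_0)$ and $(X_n,\beta_n)$ have the same law. Thus
$$
\int_A h_n(\beta,2M)\,d\pi\le2\int_A e_n(\beta,M)\,d\pi+P\{\beta_0\in A,\ \beta_n\notin A\}. \tag{2}
$$
For rational $\eta>0$, put $H_\eta(\beta)=\liminf_n h_n(\beta,2M_\eta)$. Fatou's lemma, applied to $h_n$ and to $1-e_n$, gives
$$
\int_A H_\eta\,d\pi\le\limsup_n\int_A h_n(\beta,2M_\eta)\,d\pi\le2\eta\,\pi(A). \tag{3}
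$$
This is valid for $A=\mathcal B$, where the last term of (2) vanishes, and under A2 it is valid for every $A$.

For (i), take $A=\mathcal B$ and $2\eta<\varepsilon\delta$, and apply Markov's inequality.

For (ii), take $A=\mathcal B$. Then $\inf_\eta H_\eta$ has integral 0, so it vanishes almost everywhere.

For (iii), take $A=\{H_\eta>2\eta\}$, which (3) forces to be null. Remove these countably many null sets, and use $M=2M_\eta$ with $2\eta<\varepsilon$. $\square$

The case $A=\mathcal B$ of (2) is the inequality of Jalal et al. (2021). Part (iii) is exactly (1), with "all large $n$" replaced by "infinitely many $n$."

### 4.1 An Example

Condition A2 cannot be dropped from (iii). Let $\mathcal B=\{0,1,2,\dots\}$, $d_n(\beta,\beta')=|\beta-\beta'|$ and $\pi(k)\propto4^{-k}$. For every $n$, let $X_n=\beta$ if $\beta\ge1$, and let $P_0(X_n=k)=2^{-k}$ for $k\ge1$.

The estimator $\tilde\beta_n=X_n$ has $e_n(\beta,M)\le2^{1-M}$ for integers $M\ge1$, so A1 holds. But given $X_n=k$, the posterior puts mass $2^{-k}/(2^{-k}+4^{-k})\ge2/3$ at 0. Hence $h_n(k,M)\ge2/3$ for all $n$ whenever $k\ge M$. Every point has positive prior mass, so no single $M$ serves almost every $\beta$.

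## 5. All Large Sample Sizes and the Iterated Logarithm

Now let $X_n=(W_1,\dots,W_n)$, where $W_1,W_2,\dots$ are i.i.d. under $P_\beta$, and let $d_n=\sqrt n\,d$ for a fixed semi-metric $d$. This covers the $\sqrt n$-consistent estimation of a functional. Identifiability is not required.

The next lemma says that the posterior eventually concentrates on any sets which eventually contain the truth. It is a case of the martingale theorem of Blackwell and Dubins (1962), also known as Hunt's lemma, and we include its proof.

**Lemma 5.1.** *Let $C_n\subseteq\mathcal B$ depend on $X_n$, with $\mathbf 1\{b\in C_n\}$ jointly measurable in $(b,X_n)$. Suppose that, for every $\beta$, $P_\beta$-almost surely $\beta\in C_n$ for all large $n$. Then, for $\pi$-almost every $\beta$, $\pi_{X_n}(C_n)\to1$ $P_\beta$-almost surely.*

**Proof.** Let $F_m$ be the event that $\beta_0\notin C_n$ for some $n\ge m$, so that $P(F_m)\to0$. For $n\ge m$,
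$$
1-\pi_{X_n}(C_n)=P(\beta_0\notin C_n\mid X_n)\le P(F_m\mid X_n).
$$
The right side is a nonnegative martingale in $n$, with mean $P(F_m)$. By the maximal inequality, for every $t>0$,
$$
P\Big\{\sup_{n\ge m}\,[1-\pi_{X_n}(C_n)]>t\Big\}\le P(F_m)/t\to0\quad\text{as }m\to\infty .
$$
Thus $\pi_{X_n}(C_n)\to1$ $P$-almost surely. The lemma follows because $P=\int P_\beta\,d\pi$. $\square$

To apply the lemma, we build the sets $C_n$ from the estimator in A1 by a majority vote over blocks of the sample. This is the device of Nemirovsky and Yudin (1983); see Hsu and Sabato (2016) for general metric spaces. We update the vote only when the sample size doubles, as is usual in sequential estimation; cf. Duchi and Haque (2024).

**Theorem 5.2.** *Suppose that A1 holds, and put $M=M_{1/100}$. For every prior $\pi$ there is a set $\mathcal B'$ with $\pi(\mathcal B')=1$ such that, for every $\beta\in\mathcal B'$,*
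$$
\pi_{X_n}\Big\{b:\ d_n(b,\beta)\ge3M\sqrt{\log\log n}\Big\}\to0\qquad P_\beta\text{-almost surely}.
$$
*In particular, $h_n(\beta,3M\sqrt{\log\log n})\to0$ for every $\beta\in\mathcal B'$.*

So (1) is true once $d_n$ is divided by $\sqrt{\log\log n}$, and the constant then depends on none of $\varepsilon$, $\beta$ and $\pi$. By Theorem 3.1, no factor of smaller order will do.

## 6. Summary

The theorem of RBGK does not hold as stated. In an identifiable i.i.d. model with a uniformly $\sqrt n$-consistent estimator, the following hold for every prior:

1. The posterior attains the rate $n^{-1/2}$ at all large $n$, outside a set of small prior probability which may change with $n$.
2. It attains the rate $n^{-1/2}$ on a fixed set of prior probability 1, with a uniform constant, at infinitely many $n$.
3. It attains the rate $\sqrt{\log\log n/n}$ on a fixed set of prior probability 1, with a uniform constant, at all large $n$.

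The last rate is sharp, already for a normal mean. The high-dimensional counterexamples of RBGK do not rely on their Theorem 7.1 and are unaffected by this correction.

## Appendix: Proofs

**Proof of Theorem 3.1.** The prior is carried by the set $K$ of sums $\sum_{k\ge2}4^{-k}x_k$ with digits $x_k\in\{0,1\}$. Two points of $K$ whose digits agree through place $k$ are at most $4^{-k}/3$ apart. Two points whose digits do not agree through place $k$ are at least $2\cdot4^{-k}/3$ apart.

Since $\sum 1/k=\infty$, the second Borel–Cantelli lemma shows that almost every $\beta$ has infinitely many digits equal to 1. Fix such a $\beta$ and a place $k$ at which its digit is 1. Put
$$
a=4^{-k},\qquad n=n_k=\big\lfloor\tfrac12\,16^k\log k\big\rfloor,\qquad s=a\sqrt n,
$$
so that $s^2\le\frac12\log k$. Let $C$ be the set of points of $K$ whose digits agree with those of $\beta$ through place $k$. On $C$, the shift $b\mapsto b-a$ changes the $k$th digit from 1 to 0 and leaves the others alone. Therefore
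$$
\pi(D-a)=(k-1)\,\pi(D)\quad\text{for Borel }D\subseteq C. \tag{4}
$$

The likelihood is proportional to $L(b)=\exp\{-n(\bar W-b)^2/2\}$, and $Z=\sqrt n(\bar W-\beta)$ is standard normal under $P_\beta$. For $b\in C$ we have $|b-\beta|\le a/3$, so
$$
\frac{L(b)}{L(b-a)}=\exp\{na(\bar W-b)+na^2/2\}\le\exp\{sZ+5s^2/6\}.
$$
Together with (4), this gives
$$
\pi_{X_n}(C)\le\frac{\int_C L\,d\pi}{\int_{C-a}L\,d\pi}
=\frac{\int_C L(b)\,d\pi(b)}{(k-1)\int_C L(b-a)\,d\pi(b)}
\le\frac{\exp\{sZ+5s^2/6\}}{k-1}.
$$
Taking expectations,
$$
P_\beta\{\beta_n\in C\}\le\frac{e^{4s^2/3}}{k-1}\le\frac{k^{2/3}}{k-1}.
$$

If $\beta_n\in K\setminus C$, then $d_n(\beta_n,\beta)\ge2s/3$. As $k\to\infty$, we have $s^2\sim\frac12\log k$ and $\log\log n_k\sim\log k$, so $2s/3\sim(\sqrt2/3)\sqrt{\log\log n_k}$. Hence, for all large places $k$ at which $\beta$ has the digit 1,
$$
h_{n_k}\!\left(\beta,\tfrac13\sqrt{\log\log n_k}\right)\ge1-\frac{k^{2/3}}{k-1},
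$$
and the right side tends to 1. $\square$

**Proof of Theorem 5.2.** For $2^j\le n<2^{j+1}$ with $j\ge2$, put $k=\lceil\log j\rceil$ and $m=\lfloor2^j/k\rfloor$. Apply the estimator $\tilde\beta_m$ to each of the first $k$ consecutive blocks of $m$ observations, obtaining $U_1,\dots,U_k$. Define
$$
C_n=\{b:\ d(U_l,b)<M/\sqrt m\ \text{ for more than }k/2\text{ of the indices }l\}.
$$
This set is a function of $X_n$, and it depends on $n$ only through $j$.

Fix $\beta$. The $k$ events $\{d(U_l,\beta)\ge M/\sqrt m\}$ are independent under $P_\beta$. Since $m\to\infty$, A1 shows that each has probability at most $1/64$ when $j$ is large. If $\beta\notin C_n$, at least $k/2$ of them occur. A union bound over sets of indices gives
$$
P_\beta\{\beta\notin C_n\}\le2^k\,64^{-k/2}=4^{-k}\le j^{-\log4}.
$$
This is summable in $j$. By the Borel–Cantelli lemma, $P_\beta$-almost surely $\beta\in C_n$ for all large $n$. Lemma 5.1 now provides a set $\mathcal B'$ of prior probability 1 on which $\pi_{X_n}(C_n)\to1$ $P_\beta$-almost surely.

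Any two majorities share an index. So, when $\beta\in C_n$, every $b\in C_n$ satisfies
$$
d_n(b,\beta)<2M\sqrt{n/m}.
$$
Finally, $n/m\le(2+o(1))\log\log n$ and $2\sqrt2<3$, which proves the first assertion. The second follows by bounded convergence. $\square$
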